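\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\real}{\mathbb R}
\newcommand{\ex}{{\bf E}}
\newcommand{\pr}{{\bf Pr}}
\DeclareMathOperator{\fdim}{fdim}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Po}{Po}

\title{The faithful dimension of a sparse random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a random graph with $n$ vertices and large constant average degree $c$ can, asymptotically almost surely, be drawn in dimension $c/2+O(\log c)$ so that two vertices are at distance one exactly when they are adjacent. A counting argument of Alon and Kupavskii shows that dimension $c/2$ is necessary, so this determines the answer up to the logarithmic term. We also show that the random graph is a unit distance graph in the plane for $c<2.77$, and is not one for $c>3.59$. The earlier bounds were $1$ and about $14.8$.
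\end{abstract}

\section{Introduction}

A \emph{representation} of a graph $G=(V,E)$ in $\real^d$ is a map $x:V\to\real^d$ such that $|x_u-x_v|=1$ for every edge $uv$. An injective representation is an \emph{embedding}, and a graph that has one is a \emph{unit distance graph}. An embedding is \emph{faithful} if no two non-adjacent vertices are at distance $1$. The \emph{faithful dimension} $\fdim G$ is the least $d$ for which $G$ has a faithful embedding in $\real^d$.

The study of the dimension needed for an embedding goes back to Erd\H os, Harary and Tutte~\cite{EHT}, who observed that twice the chromatic number is enough. Faithful embeddings behave differently, since bipartite graphs can have arbitrarily large faithful dimension. For graphs of maximum degree $\Delta$, Erd\H os and Simonovits~\cite{ES} proved that $\fdim G\le2\Delta+1$, and Maehara and R\"odl~\cite{MR} improved this to $2\Delta$. In the other direction, Alon and Kupavskii~\cite{AK} showed that only $n^{(d+o(1))n}$ graphs on $n$ labelled vertices embed faithfully in $\real^d$, for fixed $d$.

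It is natural to ask what happens for the random graph $G(n,p)$. When $p\ge n^{-0.99}$, the order of the dimension needed for an embedding was found by Alon, Balla, Gishboliner, Mond and Mousset~\cite{ABGMM}. Realizability in a fixed dimension was studied by Raigorodskii and his coauthors~\cite{NR,KR}, and here the relevant range is $p=c/n$. Kokotkin and Raigorodskii~\cite{KR} showed that $G(n,c/n)$ is a unit distance graph in the plane for $c<1$, and is not one for $c>14.797\ldots$. For faithful embeddings, the count in~\cite{AK} gives $\fdim G(n,c/n)\ge c/2$, and to our knowledge no matching upper bound was known. The bounds in terms of $\Delta$ grow with $n$. Placing the vertices one at a time in general position cannot succeed below dimension $(1-o(1))c$, because in any order some vertex has that many earlier neighbours.

More is known about \emph{generic} edge lengths. Let $c_d\le2d$ be the $d$-orientability threshold~\cite{CSW,FR}, that is,
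\[
c_d=\frac{z}{\pr(\Po(z)\ge d)},\qquad\text{where}\quad z\,\pr(\Po(z)\ge d)=2d\,\pr(\Po(z)\ge d+1).
\]
Thus $c_2\approx3.588$ and $c_3\approx5.755$. The edge lengths of $G(n,c/n)$ at a generic configuration in $\real^d$ can be varied independently if $c<c_d$, and cannot if $c>c_d$. This is due to Kasiviswanathan, Moore and Theran~\cite{KMT} for $d=2$ and to Peled~\cite{Pe} for all $d\ge2$. These results do not decide our question. Independent equations need not have a real solution when all lengths are equal, and dependent equations may have one.

In this paper we show that $c/2$ is the right answer, up to an additive $O(\log c)$.

First, we build a non-injective representation from about $\ln c$ proper colourings of the graph. Its Jacobian contains a sparse $0/1$ matrix. If the rows of this matrix are independent modulo $2$, then one more dimension is enough to deform the representation into a faithful embedding. Placing colour classes at the vertices of a simplex is a known device in rigidity theory (see~\cite{KLM}). We superimpose many colourings in order to use nearly all the degrees of freedom.

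Second, we bound the number of dependencies among the rows by a first moment computation, as Calkin~\cite{Ca} did for random sparse binary matrices. We restrict the computation to tuples of colourings with typical joint statistics, which rests on the second moment method of Achlioptas and Naor~\cite{AN} and on the planting technique of~\cite{ACO,BCE}. The resulting maximization is carried out by hand. The few dependencies that remain are removed with three spare colours.

Then we turn to the plane, where two $3$-colourings and a peeling process give a construction. To exclude embeddings we refine the counting of zero patterns in~\cite{AK,RBG}, by applying the first moment method to a canonical subsystem of the edge equations.

Section~\ref{sec:back} deduces the theorems from a sequence of lemmata. The central one is proved in Section~\ref{sec:hard}, and the others in the appendix. We write a.a.s.\ for ``with probability tending to $1$ as $n\to\infty$''. The density $c$ never depends on $n$.

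\begin{thm}\label{thm:main}
For every sufficiently large $c$, a.a.s.
\[
\frac c2\le\fdim G(n,c/n)\le\frac c2+25\ln c .
\]
\end{thm}

In other words, faithful embeddability in $\real^d$ is lost at density $2d-O(\log d)$.

\begin{thm}\label{thm:plane}
\begin{itemize}
\item[(a)] If $c<4\ln2=2.772\ldots$, then a.a.s.\ $G(n,c/n)$ has a faithful embedding in $\real^2$.
\item[(b)] If $d\ge2$ and $c>c_d$, then a.a.s.\ $G(n,c/n)$ has no faithful embedding in $\real^d$. If moreover $d\le3$, then a.a.s.\ it has no embedding in $\real^d$ at all.
\end{itemize}
\end{thm}

We do not determine the exact threshold in the plane. We expect it to be $c_2$.

\section{Background and technical highlights}\label{sec:back}

Let $\theta>1$ and $s\le\theta n/(2c)$. The expected number of $s$-sets that span at least $\theta s$ edges of $G(n,c/n)$ is at most $\big(e(ec/2\theta)^\theta(s/n)^{\theta-1}\big)^s$. Summing over $s$ shows that the following statements hold a.a.s.
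\begin{itemize}
\item[(S1)] If $c$ is large, every set of $1\le s\le c^{-7}n$ vertices spans fewer than $6s/5$ edges.
\item[(S2)] For some $\delta=\delta(c)>0$, every set of $1\le s\le\delta n$ vertices spans fewer than $11s/10$ edges. Every set of $s\le24$ vertices spans at most $s$ edges.
\end{itemize}
If $c>c_d$, then for some $\epsilon>0$ there is a.a.s.\ a vertex set $K$, namely the $(d+1)$-core, that spans at least $d|K|+\epsilon n$ edges~\cite{CSW,FR}. Such a set is an obstruction.

\begin{lem}\label{lem:obstruction}
Fix $c,\epsilon>0$ and $d\ge2$. A.a.s.\ no vertex set $K$ spanning at least $d|K|+\epsilon n$ edges of $G(n,c/n)$ induces a graph with a faithful embedding in $\real^d$. For $d\le3$ the same holds without the word ``faithful''.
\end{lem}

We turn to the constructions. Let $\sigma=(\sigma_1,\dots,\sigma_L)$ be a tuple of proper $q$-colourings of $G$. We define a matrix $M(G,\sigma)$ over $\mathbb F_2$. Its rows are indexed by the edges, and its columns by the triples $(v,l,a)$ with $v\in V$, $l\in[L]$ and $a\in[q]\setminus\{\sigma_l(v)\}$. The row of $uv$ has ones exactly in the $2L$ columns
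\[
(u,l,\sigma_l(v))\quad\text{and}\quad(v,l,\sigma_l(u)),\qquad l\in[L].
\]
Let $\corank(G,\sigma)$ be the number of rows minus the rank. We call $\sigma$ \emph{independent} if the corank is $0$. An independent tuple remains independent on every subgraph.

\begin{lem}\label{lem:geometry}
If $G$ has an independent $L$-tuple of $q$-colourings, then $\fdim G\le Lq+1$.
\end{lem}

In a locally sparse graph it is enough to have independence outside a small set.

\begin{lem}\label{lem:repair}
Suppose that every set of $1\le s\le3k$ vertices of $G$ spans fewer than $6s/5$ edges. Suppose also that $G-U_0$ has an independent $L$-tuple of $q$-colourings, where $|U_0|=k$. Then $G$ has an independent $L$-tuple of $(q+3)$-colourings.
\end{lem}

Put $m=\lceil cn/2\rceil$, and let $G(n,m)$ be the uniform random graph with $m$ edges. Given a tuple $\sigma$ of $L$ maps $[n]\to[q]$, the \emph{type} of a vertex $v$ is $(\sigma_1(v),\dots,\sigma_L(v))$. Two types are \emph{compatible}, written $s\sim t$, if they differ in every coordinate. The tuple is \emph{$\eta$-uniform} if the fraction of vertices of each type is within $\eta$ of $q^{-L}$. The \emph{planted} multigraph $G_\sigma$ has $m$ independent edges, each uniform among the ordered pairs of vertices with compatible types. The next lemma transfers estimates from $G_\sigma$ to $G(n,m)$.

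\begin{lem}\label{lem:transfer}
Fix $L\ge1$, $q\ge3$ and $c>0$ such that either $c\le2q(\ln q-2)$, or $q=3$ and $c=4\ln2$. Given $\epsilon>0$, the following holds for all sufficiently small $\eta>0$. Let $X(G,\sigma)\ge0$ satisfy $\ex X(G_\sigma,\sigma)\le w_n$ for every $\eta$-uniform $\sigma$, where $w_n>0$. Then a.a.s.\ $G(n,m)$ is $q$-colourable, and all but an $o(1)$ fraction of its $L$-tuples of proper $q$-colourings are $\eta$-uniform and satisfy $X\le e^{\epsilon n}w_n$.
\end{lem}

For large $c$ we use the parameters
\begin{equation}\label{eq:param}
L=\lfloor0.99\ln c\rfloor,\qquad Q=\Big\lceil\frac{c}{2L}\Big\rceil+20,\qquad q=Q+1,\qquad D=LQ.
\end{equation}
Each vertex then has $D$ columns, and $c/2+20L\le D\le c/2+21L$. Since $L\le\ln q-2$ for large $c$, we also have $c\le2q(\ln q-2)$.

\begin{lem}\label{lem:hard}
Let $c$ be sufficiently large, and let $L$ and $q$ be given by~\eqref{eq:param}. For all sufficiently small $\eta>0$, all large $n$ and every $\eta$-uniform $\sigma$,
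\[
\ex\,2^{\corank(G_\sigma,\sigma)}\le\exp(3c^{-9}n).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $2\le d<c/2$, then $c>c_d$, so the lower bound follows from Lemma~\ref{lem:obstruction}.

For the upper bound, apply Lemma~\ref{lem:transfer} with $X=2^{\corank}$ and $\epsilon=c^{-9}$. By Lemma~\ref{lem:hard}, a.a.s.\ $G(n,m)$ has a tuple of colourings of corank at most $4c^{-9}n/\ln2<5.8c^{-9}n$. Deleting that many edges makes the tuple independent. We can couple $G=G(n,c/n)$ with $G(n,m)$ so that a.a.s.\ only $o(n)$ edges of $G$ are missing from $G(n,m)$. Hence there is a set $U_0$ of $\lfloor6c^{-9}n\rfloor$ vertices such that $G-U_0$ has an independent $L$-tuple of $q$-colourings. By (S1) and Lemmata~\ref{lem:repair} and~\ref{lem:geometry},
\[
\fdim G\le L(q+3)+1=D+4L+1\le c/2+25\ln c.
\]
The same bound holds for all subgraphs of $G$, and hence at all smaller densities.
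\end{proof}

In the plane there is no room for spare colours or for an extra coordinate. Let $H$ be the graph on $\mathbb Z_3^2$ in which two vertices are adjacent if they differ in exactly one coordinate. Identify $\real^2$ with $\mathbb C$, let $\omega=e^{2\pi i/3}$, and put
\[
P(a,b)=(\omega^a+i\omega^b)/\sqrt3 .
\]
This is a representation of $H$ in which no two of the four edges at a vertex are parallel. The $4$-cycle $C=(0,0),(1,0),(1,1),(0,1)$ is mapped to a square.

Let $t$ be a homomorphism from $G$ to $H$. A vertex is \emph{removable} if it has degree at most $1$, or if it has degree $2$ and $t$ takes different values on its two neighbours. For $U\subseteq V$, the \emph{$U$-core} is obtained by deleting removable vertices outside $U$ for as long as possible. A removable vertex stays removable when other vertices are deleted, so the order is irrelevant. We call $t$ \emph{$\delta$-good} if
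\begin{itemize}
\item[(i)] it maps every $4$-cycle of $G$ onto $C$, and
\item[(ii)] the $U$-core has at most $\delta n$ vertices whenever $U$ consists of any two vertices together with the vertices of all $4$-cycles.
\end{itemize}

\begin{lem}\label{lem:good}
If $c<4\ln2$ and $\delta>0$, then a.a.s.\ $G(n,c/n)$ has a $\delta$-good homomorphism to $H$.
\end{lem}

\begin{lem}\label{lem:perturb}
If $G$ satisfies {\rm(S2)} with constant $\delta$ and has a $\delta$-good homomorphism to $H$, then $G$ has a faithful embedding in $\real^2$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Part (a) follows from (S2) and Lemmata~\ref{lem:good} and~\ref{lem:perturb}. Part (b) follows from Lemma~\ref{lem:obstruction} applied to the $(d+1)$-core.
\end{proof}

\section{Proof of Lemma~\ref{lem:hard}}\label{sec:hard}

Let $X=2^{\corank(G_\sigma,\sigma)}$. This is the number of edge sets whose rows sum to zero. We first bound $\ex X$ in terms of a function $\Phi$ on a compact set that does not depend on $n$, and then we bound the maximum of $\Phi$.

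\subsection{Asymptotic bound on $\ex X$}

Give each column an independent uniform sign $\xi(v,l,a)\in\{\pm1\}$. For an edge $e$, let $\chi_e(\xi)$ be the product of the signs of the $2L$ columns in its row. The expectation of $\prod_{e\in S}\chi_e(\xi)$ is $1$ if the rows in $S$ sum to zero, and $0$ otherwise. Summing over $S$ gives $X=\ex_\xi\prod_e(1+\chi_e(\xi))$.

Let $\nu_s$ be the fraction of vertices of type $s$. For these vertices we identify the available pairs $(l,a)$ with $[L]\times[Q]$, and the types $t\sim s$ with $[Q]^L$. Let $\pi_s$ be the empirical distribution of the vectors $\xi(v,\cdot,\cdot)\in\{\pm1\}^{[L]\times[Q]}$ over the vertices $v$ of type $s$. For $t\sim s$ put
\[
B(s,t)=\ex_{\zeta\sim\pi_s}\prod_{l=1}^L\zeta(l,t_l).
\]
Condition a planted edge $e$ on having ends of types $s$ and $t$. Its ends are then independent, so $\chi_e(\xi)$ has mean $B(s,t)B(t,s)$. Since the edges are independent,
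\[
\ex X\le\ex_\xi(1+\beta)^m,\qquad\text{where}\quad
\beta=\frac{\sum_{s\sim t}\nu_s\nu_t\,|B(s,t)B(t,s)|}{\sum_{s\sim t}\nu_s\nu_t}.
\]

Write $\KL(\pi_s)$ for the relative entropy of $\pi_s$ with respect to the uniform distribution. The family $\pi=(\pi_s)$ takes polynomially many values, each with probability at most $\exp(-n\sum_s\nu_s\KL(\pi_s))$. Therefore
\[
\ex X\le n^{O(1)}\exp\big(n\max_\pi\Phi(\nu,\pi)\big),\qquad
\Phi(\nu,\pi)=\frac c2\ln(1+\beta)-\sum_s\nu_s\KL(\pi_s).
\]
The function $\Phi$ is uniformly continuous for $\nu$ near the uniform distribution. So it suffices to prove that $\Phi(\nu,\pi)\le c^{-9}$ when $\nu$ is exactly uniform.

\subsection{Maximization of $\Phi$}

From now on $\nu$ is uniform, and all norms are taken with respect to uniform probability measures. Let
\[
\kappa_s=\|B(s,\cdot)\|_{5/2}\in[0,1],
\]
where the norm is over the types $t\sim s$, and let $\kappa$ be the average of the $\kappa_s$. Put $\lambda=(c/2)\ln2$, so that $\lambda\le(D-20L)\ln2$. The next two lemmata give $\Phi\le\lambda\kappa-(\lambda\kappa-c^{-9})=c^{-9}$, as required.

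\begin{lem}\label{lem:gain}
For large $c$ we have $\log_2(1+\beta)\le\kappa$.
\end{lem}

\begin{proof}
We start with a mixed norm inequality of Littlewood's type. Let $b$ be any function from $[q]^L\times[q]^L$ to $[0,1]$, and let $s,t$ be independent and uniform. Then
\begin{equation}\label{eq:mixed}
\ex\,b(s,t)b(t,s)\le\big(\ex_s\|b(s,\cdot)\|_{5/2}\big)^{10/7}.
\end{equation}
To see this, use $b\le b^{5/7}$. Then apply H\"older's inequality in $t$ with exponents $7/2$ and $7/5$, and in $s$ with exponents $7/5$ and $7/2$:
\begin{align*}
\ex\,b(s,t)b(t,s)&\le\ex_s\Big[\|b(s,\cdot)\|_{5/2}^{5/7}\,\big(\ex_tb(t,s)\big)^{5/7}\Big]\\
&\le\big(\ex_s\|b(s,\cdot)\|_{5/2}\big)^{5/7}\,\big\|\ex_tb(t,\cdot)\big\|_{5/2}^{5/7}.
\end{align*}
Minkowski's inequality bounds the last norm by $\ex_t\|b(t,\cdot)\|_{5/2}$, which proves~\eqref{eq:mixed}.

Let $\rho=(1-1/q)^L$ be the fraction of pairs of types that are compatible. It tends to $1$ as $c\to\infty$. We apply~\eqref{eq:mixed} twice, with $b=|B|$ on compatible pairs. Taking $b=0$ on the other pairs gives $\rho\beta\le\kappa^{10/7}$, and so
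\begin{equation}\label{eq:fill0}
\beta\le(\kappa/\rho)^{10/7}.
\end{equation}
Now take $b=1$ on the other pairs. The left side of~\eqref{eq:mixed} is then at least $\beta$, and $\|b(s,\cdot)\|_{5/2}=(\rho\kappa_s^{5/2}+1-\rho)^{2/5}$. This expression is convex in $\kappa_s$. It equals $\tau=(1-\rho)^{2/5}$ at $0$, and it equals $1$ at $1$. Hence
\begin{equation}\label{eq:fill1}
\beta\le\big(1-(1-\tau)(1-\kappa)\big)^{10/7}.
\end{equation}

Let $h(x)=\log_2(1+x^{10/7})$. On $(0,1]$ we have
\[
x\,\frac{d}{dx}\ln\frac{2^x-1}{x^{10/7}}=\frac{x\ln2}{1-2^{-x}}-\frac{10}7\le2\ln2-\frac{10}7<0 .
\]
The ratio $(2^x-1)/x^{10/7}$ equals $1$ at $x=1$, so $h(x)<x$ on $(0,1)$. Moreover $h'(0)=0$ and $h'(1)=5/(7\ln2)>1$. Thus there is an absolute constant $\gamma>0$ such that
\[
h(x)\le(1-\gamma)x\ \text{ on }[0,3/4],\qquad1-h(x)\ge(1+\gamma)(1-x)\ \text{ on }[1/2,1].
\]
Once $\rho$ is close enough to $1$, the lemma follows from~\eqref{eq:fill0} if $\kappa\le1/2$, and from~\eqref{eq:fill1} if $\kappa\ge1/2$.
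\end{proof}

\begin{lem}\label{lem:cost}
For large $c$ we have $\KL(\pi_s)\ge\lambda\kappa_s-c^{-9}$ for every $s$.
\end{lem}

\begin{proof}
For a function $w$ on $[Q]^L$, define
\[
Y_w(\zeta)=Q^{-L}\sum_{t\in[Q]^L}w(t)\prod_{l=1}^L\zeta(l,t_l).
\]
By duality we can choose $w$ with $\|w\|_{5/3}=1$ such that $Y=Y_w$ has mean $\kappa_s$ under $\pi_s$. In the rest of the proof $\zeta$ is uniform. The variational formula for relative entropy gives $\KL(\pi_s)\ge\lambda\kappa_s-\ln\ex e^{\lambda Y}$. So it is enough to show that $\ex e^{\lambda|Y|}\le1+c^{-9}$.

Let $R$ be the average of $Q$ independent uniform signs, and let $k\ge2$ be even. For independent signs $\zeta_i$ and fixed $\sum a_i^2$, the $k$-th moment of $\sum a_i\zeta_i$ is largest when all $|a_i|$ are equal~\cite{Ef}. Indeed, the moments
\[
\ex(a_1\zeta_1+a_2\zeta_2)^{2j}=\ex(a_1^2+a_2^2+2a_1a_2\zeta_1\zeta_2)^j
\]
are nondecreasing in $|a_1a_2|$ when $a_1^2+a_2^2$ is fixed. So for $L=1$ the operator $w\mapsto Y_w$ has norm $\|R\|_k$ from $L^2$ to $L^k$. For general $L$ it is the $L$-th tensor power of this operator, and Minkowski's inequality gives $\|Y_w\|_k\le\|R\|_k^L\|w\|_2$. Also $\|Y_w\|_\infty\le\|w\|_1$. Both bounds hold for complex $w$ as well. The Riesz--Thorin theorem, with weight $4/5$ on the first bound, yields $\ex|Y|^{5k/4}\le(\ex R^k)^L$. Thus $|Y|\le1$, and
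\begin{equation}\label{eq:tail}
\pr(|Y|\ge y)\le y^{-5k/4}(\ex R^k)^L .
\end{equation}
We use two estimates for the moments of $R$:
\begin{equation}\label{eq:moments}
\ex R^k\le(k/Q)^{k/2},\qquad\ex R^k\le2^{1-Q}(1+e^{-2k/Q})^Q .
\end{equation}
The first follows by comparison with a Gaussian. The second follows from $R^k\le e^{-k}(e^{kR}+e^{-kR})$.

We claim that
\begin{equation}\label{eq:claim}
T(y):=\lambda y+\ln\pr(|Y|\ge y)\le-11\ln c\qquad\text{for }c^{-11}\le y\le1 .
\end{equation}
In the following cases, $o(1)$ refers to $c\to\infty$.

\smallskip\noindent\textbf{Case 1: $c^{-11}\le y\le e^{-30}$.} Let $k$ be the largest even integer not exceeding $e^{-30}Q$. Then $y^{-5/4}(k/Q)^{L/2}\le c^{13.75}e^{-15L}\le e^{-L}$. By~\eqref{eq:tail} and the first estimate in~\eqref{eq:moments},
\[
T(y)\le\lambda y-kL\le(\ln2-1+o(1))e^{-30}D,
\]
which is less than $-11\ln c$.

\smallskip
In the other two cases we use the second estimate in~\eqref{eq:moments}. It gives
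\[
T(y)\le-(1-y)D\ln2+\tfrac54k\ln(1/y)+(1-20y)L\ln2+De^{-2k/Q}.
\]

\noindent\textbf{Case 2: $e^{-30}\le y\le0.9$.} Take an even $k=(1+o(1))D/1000$. Then $k/Q\to\infty$, and
\[
T(y)\le(-0.1\ln2+0.0375+o(1))D<-0.03D .
\]

\noindent\textbf{Case 3: $0.9\le y\le1$.} Take an even $k$ between $0.51D$ and $0.52D$. Here $\ln(1/y)\le1.06(1-y)$ and $\frac54\cdot0.52\cdot1.06<\ln2$, so the first two terms have a nonpositive sum. The last term is at most $De^{-1.02L}=o(1)$. Hence $T(y)\le-17L\ln2+o(1)\le-11\ln c$.

\smallskip
This proves~\eqref{eq:claim}. Since $\lambda\le c$, we conclude that
\[
\ex e^{\lambda|Y|}=1+\int_0^1\lambda e^{T(y)}\,dy\le1+2c^{-10}+c^{-10}\le1+c^{-9}.\qedhere
\]
\end{proof}

\newpage
\begin{center}{\LARGE\bf Appendix}\end{center}
\appendix

\section{Proof of Lemma~\ref{lem:obstruction}}

Fix a vertex set $K$ and an order on its pairs. For a pair $e=uv$, let $f_e=\sum_{i=1}^d(x_{u,i}-x_{v,i})^2-1$, a polynomial on $\mathbb C^{d|K|}$. For each set $B$ of pairs we define a family $\mathcal W(B)$ of irreducible varieties. Let $\mathcal W(\emptyset)=\{\mathbb C^{d|K|}\}$. If $e$ is the last pair in $B$, then $\mathcal W(B)$ consists of the irreducible components of $W\cap\{f_e=0\}$, over all $W\in\mathcal W(B\setminus\{e\})$ on which $f_e$ does not vanish identically.

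By B\'ezout's inequality, the sum of the degrees at most doubles at each step, so $|\mathcal W(B)|\le2^{|B|}$. The dimension drops at each step, so $\mathcal W(B)$ is empty if $|B|>d|K|$. Let $E(W)$ be the set of pairs $e$ such that $f_e$ vanishes on $W$.

Suppose that $K$ spans at least $d|K|+\epsilon n$ edges of $G=G(n,c/n)$, and that $x$ is an embedding of $G[K]$. Start with $W=\mathbb C^{d|K|}$ and $B=\emptyset$, and go through the edges of $G[K]$ in order. Whenever $f_e$ does not vanish on $W$, add $e$ to $B$ and replace $W$ by a component of $W\cap\{f_e=0\}$ that contains $x$. At the end $W\in\mathcal W(B)$, and $E(W)$ contains all the edges of $G[K]$. In particular $E(W)\setminus B$ contains at least $j=\lceil\epsilon n\rceil$ edges of $G$.

Since $x\in W$, every pair in $E(W)$ is at distance $1$ in $x$. If $x$ is faithful, then $E(W)$ consists of edges of $G$, and a.a.s.\ there are at most $cn$ of these. If $d\le3$, then three unit spheres with distinct centres have at most two common points, so $E(W)$ contains no $K_{3,3}$ and the K\H ov\'ari--S\'os--Tur\'an theorem applies. In both cases $|E(W)|\le An^{5/3}$ for a constant $A$.

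The expected number of choices of $K$, of a set $B$ of edges of $G$, of $W\in\mathcal W(B)$ with $|E(W)|\le An^{5/3}$, and of $j$ edges of $G$ in $E(W)\setminus B$ is at most
\[
2^n\sum_B\Big(\frac{2c}n\Big)^{|B|}\Big(\frac{eAn^{5/3}}j\cdot\frac cn\Big)^j\le2^ne^{cn}\Big(\frac{eAc}{\epsilon n^{1/3}}\Big)^j=o(1).
\]

\section{Proof of Lemma~\ref{lem:geometry}}

Let $\sigma$ be independent, and let $e_{l,a}$ be the standard basis of $\real^{Lq}$. Put
\[
p_v=(2L)^{-1/2}\sum_{l=1}^Le_{l,\sigma_l(v)}.
\]
Adjacent vertices receive orthogonal vectors of squared length $1/2$, so $p$ is a representation.

Consider the map $\Lambda(x)=(|x_u-x_v|^2)_{uv\in E}$. In its Jacobian at $p$, keep only the coordinates $(l,a)$ of $x_v$ with $a\ne\sigma_l(v)$. The resulting submatrix is $-2(2L)^{-1/2}M(G,\sigma)$, where $M(G,\sigma)$ is read as a real $0/1$ matrix. The latter has an odd minor of order $|E|$, so $\Lambda$ is a submersion at $p$. Hence there is an analytic map $\Psi$, defined near $0\in\real^E$, such that $\Psi(0)=p$ and $\Lambda(\Psi(z))=\mathbf 1-z$.

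For small $h\in\real^V$ let $x(h)=\Psi\big(((h_a-h_b)^2)_{ab\in E}\big)$, and place $v$ at $(x_v(h),h_v)\in\real^{Lq+1}$. All edges have length $1$. For non-adjacent $u$ and $v$, the squared distance is
\[
F_{uv}(h)=|x_u(h)-x_v(h)|^2+(h_u-h_v)^2 .
\]
The first term is an analytic function of the quantities $(h_a-h_b)^2$ with $ab\in E$, so its Taylor series has no term $h_uh_v$. The coefficient of $h_uh_v$ in $F_{uv}$ is therefore $-2$, and $F_{uv}$ is not constant. For almost every small $h$, the numbers $h_v$ are distinct and no $F_{uv}(h)$ equals $1$. Any such $h$ gives a faithful embedding.

\section{Proof of Lemma~\ref{lem:repair}}

Starting from $U_0$, repeatedly add a vertex that has at least two neighbours in the current set. After $2k$ additions we would have $3k$ vertices spanning at least $4k$ edges. So the process stops at a set $U$ of size at most $3k$, and every vertex outside $U$ has at most one neighbour in $U$.

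Every nonempty subgraph of $G[U]$ has a vertex of degree at most $1$, or two adjacent vertices of degree $2$. Otherwise, give each vertex a charge equal to its degree, and let each vertex of degree $2$ take $1/5$ from each neighbour. All charges are then at least $12/5$, which contradicts the hypothesis.

It follows by induction that $G[U]$ has a proper $3$-colouring with no two-coloured cycle. A vertex of degree at most $1$ is easy to put back. Two adjacent vertices of degree $2$ can be put back so that the path of three edges through them receives all three colours, and every cycle through either of them contains that path.

Use this colouring on $U$, with three new colours, in each of the $L$ coordinates. Keep the old colourings outside $U$. Suppose that the rows of an edge set $S$ sum to zero, and consider the columns $(u,1,a)$ in which $a$ is a new colour. If $u\notin U$, such a column contains at most one $1$, so $S$ has no edge between $U$ and its complement. If $u\in U$, these columns show that $S$ has all degrees even within each two-coloured subgraph of $G[U]$. These subgraphs are forests, so $S$ has no edge inside $U$. Thus $S$ lies in $G-U$, where the tuple is independent, and $S$ is empty.

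\section{Proof of Lemma~\ref{lem:transfer}}

Put $N=q^n(1-1/q)^m$, and let $Z$ be the number of proper $q$-colourings of $G(n,m)$. Bapst, Coja-Oghlan and Efthymiou~\cite[Theorem~1.1]{BCE} proved that $\ln Z-\ln\ex Z$ is bounded in probability whenever $q\ge3$ and $c\le2(q-1)\ln(q-1)$. Here $\ex Z=\Theta(N)$. Our hypotheses imply their condition, so a.a.s.
\begin{equation}\label{eq:many}
Z\ge e^{-o(n)}N .
\end{equation}

Let $G^*$ have $m$ independent edges, each a uniform ordered pair of vertices. Then $G(n,m)$ is $G^*$ conditioned on being simple, an event of probability bounded away from $0$. So, up to a constant factor, we may bound expected counts in $G^*$.

\smallskip\noindent\textbf{Pairs of colourings.}
The overlap $\rho$ of two colourings is the $q\times q$ matrix of their joint colour frequencies. The expected number of pairs of proper colourings with overlap $\rho$ is at most $e^{nf(\rho)}$, where
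\[
f(\rho)=-\sum_{a,b}\rho_{ab}\ln\rho_{ab}+\frac c2\ln\Big(1-\sum_a\rho_{a\cdot}^2-\sum_b\rho_{\cdot b}^2+\sum_{a,b}\rho_{ab}^2\Big)
\]
and $\rho_{a\cdot},\rho_{\cdot b}$ are the row and column sums. The uniform matrix $\bar\rho$ satisfies $e^{nf(\bar\rho)}=\Theta(N^2)$.

Suppose that all row and column sums equal $1/q$. Write $\rho_{ab}=(1+y_{ab})/q^2$ and $\chi=q^{-2}\sum y_{ab}^2$. Then
\[
f(\rho)-f(\bar\rho)\le\frac{c\,\chi}{2(q-1)^2}-q^{-2}\sum_{a,b}y_{ab}^2\,g(y_{ab}),
\]
where
\[
g(y)=\frac{(1+y)\ln(1+y)-y}{y^2}=\int_0^1\frac{1-z}{1+zy}\,dz
\]
is convex and decreasing. We claim that $f(\rho)<f(\bar\rho)$ unless $\rho=\bar\rho$.

If $c\le2q(\ln q-2)$, this follows from $g(y_{ab})\ge g(q-1)=(q\ln q-q+1)/(q-1)^2$.

If $q=3$, each row $(y_1,y_2,y_3)$ has sum $0$ and entries at least $-1$, so $\sum y_i^3=3y_1y_2y_3$. This is positive only if the row is a permutation of $(a+b,-a,-b)$ with $a,b\in[0,1]$. In that case it is at most $6ab\le\sum y_i^2$. Jensen's inequality with weights $y_i^2$ now gives $\sum y_i^2g(y_i)\ge g(1)\sum y_i^2$. The claim follows because $g(1)=2\ln2-1>c/8$.

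For any $\eta'>0$, the expected number of proper colourings in which some colour frequency differs from $1/q$ by more than $\eta'$ is $e^{-\Omega(n)}N$. Combine this with the claim, the continuity of $f$, Markov's inequality and~\eqref{eq:many}. We obtain that a.a.s.\ all but an $o(1)$ fraction of the pairs of proper colourings have overlap $\bar\rho+o(1)$.

\smallskip\noindent\textbf{Longer tuples.}
We pass from pairs to tuples by a standard covariance argument (compare~\cite{BC}). Fix a graph with the above property and a colour $a$. Let $\phi\in\real^n$ have entries $\mathbf1[\sigma_1(v)=a]-1/q$, where $\sigma_1$ is a uniform proper colouring, and let $\phi'$ be an independent copy. The matrix $\Gamma=\ex\,\phi\phi^T$ has squared Frobenius norm $\ex\langle\phi,\phi'\rangle^2=o(n^2)$. So, uniformly over vertex sets $A$,
\[
\ex\langle\phi,\mathbf1_A\rangle^2\le n\|\Gamma\|_F=o(n^2).
\]
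Choose the $L$ colourings one at a time, and apply this to the classes of the common refinement of those already chosen. It follows that the tuple is $\eta$-uniform with probability $1-o(1)$.

Finally, if $\eta$ is small, an $\eta$-uniform $\sigma$ is proper in $G^*$ with probability at most $(1-1/q)^{Lm}e^{\epsilon n/2}$. Conditioned on this event, $G^*$ is $G_\sigma$. By Markov's inequality, the expected number of $\eta$-uniform proper tuples with $X>e^{\epsilon n}w_n$ is $O(N^Le^{-\epsilon n/2})$. By~\eqref{eq:many}, a.a.s.\ the number of such tuples is $o(Z^L)$.

\section{Proof of Lemma~\ref{lem:good}}

Let $c'=4\ln2$ and $m=\lceil c'n/2\rceil$. Couple the graphs so that $G=G(n,c/n)$ is a.a.s.\ a subgraph of $G(n,m)$. Take $L=2$ and $q=3$, with colours in $\mathbb Z_3$. The bijection $(a,b)\mapsto(a+b,a-b)$ turns compatibility of types into adjacency in $H$. So pairs of proper $3$-colourings are the same as homomorphisms to $H$, and we use the two interchangeably.

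\smallskip\noindent\textbf{Peeling.}
Delete removable vertices in rounds, all those currently removable in each round. For an equidistributed $\sigma$, the local limit of $G_\sigma$ is the Galton--Watson tree with offspring distribution $\Po(c')$, in which each child independently receives a uniform $H$-neighbour of its parent's type.

Let $x_r$ be the probability that a child survives $r$ rounds when its parent is never deleted. A child survives $r+1$ rounds exactly when at least two of its own children survive $r$ rounds, or when just one does and it has the same type as the parent. By symmetry, the types of the surviving children are independent and uniform among four possibilities. Thus $x_0=1$ and
\[
x_{r+1}=1-e^{-z}(1+3z/4),\qquad z=c'x_r .
\]
Put $\psi(z)=0.36z-1+e^{-z}(1+3z/4)$. Then $\psi''(z)=e^{-z}(3z-2)/4$, so $\psi$ is concave on $[0,2/3]$ and convex afterwards. We have
\[
\psi(1)>0.003,\qquad-0.008<\psi'(1)<0<\psi'(1.2).
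\]
Hence $\psi>0$ on $[2/3,\infty)$. Since $\psi(0)=0$, it follows that $\psi\ge0$ on $[0,\infty)$. So $x_{r+1}\le0.36c'x_r$, and $0.36c'<1$. Therefore $x_r\to0$. The root survives $r+1$ rounds with probability at most $c'x_r$, which also tends to $0$.

Let $J$ count the vertices $v$ that are deleted within $r$ rounds and such that every vertex within distance $r$ of $v$ has degree at most $\Delta$. For suitable $r$ and $\Delta$, and all small $\eta$, we have $\ex J\ge(1-\delta/4)n$ in $G_\sigma$ for every $\eta$-uniform $\sigma$. Changing one edge changes $J$ by at most a constant depending on $r$ and $\Delta$. By Azuma's inequality, $\pr(J<(1-\delta/2)n)\le e^{-\gamma n}$, where $\gamma>0$ does not depend on $\eta$.

Apply Lemma~\ref{lem:transfer} to the indicator of this event, with $\epsilon=\gamma/2$. A.a.s., for all but an $o(1)$ fraction of the homomorphisms of $G(n,m)$, at most $\delta n/2$ vertices survive $r$ rounds.

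Forbidding the deletion of a set $U$ affects the first $r$ rounds only within distance $r$ of $U$. The maximum degree is a.a.s.\ at most $\ln n$. So for these homomorphisms the $U$-core has at most $\delta n$ vertices for every $U$ of bounded size. This remains true in subgraphs, and it is not affected by adding edges inside $U$.

\smallskip\noindent\textbf{Cycles of length four.}
The number of $4$-cycles in $G$ is bounded in probability, and a.a.s.\ they are vertex-disjoint. So it suffices to show, for each fixed $k$, that the probability that $G$ has exactly $k$ four-cycles, all disjoint, and has no $\delta$-good homomorphism is $o(1)$.

Let $F$ be a uniformly random union of $k$ disjoint $4$-cycles, independent of $G$ and $G(n,m)$. The expected number of copies of $F$ in $G$ is bounded. Conditioning on a given copy being present has the same effect as adding it to $G$. Hence the probability in question is at most a constant times the probability that $G\cup F$ has no other $4$-cycle and has no $\delta$-good homomorphism.

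Prescribe values on the $4k$ vertices of $F$ so that each of its cycles is mapped onto $C$. This prescribes both colourings on these vertices. For either colouring, let $\alpha(F)$ be the fraction of the proper $3$-colourings of $G(n,m)$ that take the prescribed colours. By Lemma~\ref{lem:transfer}, a.a.s.\ almost all pairs of colourings have nearly uniform overlap. Therefore
\[
\ex_F\,\alpha(F)=3^{-4k}+o(1),\qquad\ex_F\,\alpha(F)^2=9^{-4k}+o(1).
\]
By Chebyshev's inequality, a.a.s.\ a fraction $9^{-4k}+o(1)$ of the homomorphisms of $G(n,m)$ take the prescribed values. One of them has small $U$-cores, as shown above. It is a $\delta$-good homomorphism of $G\cup F$, provided that this graph has no other $4$-cycle.

\section{Proof of Lemma~\ref{lem:perturb}}

Let $t$ be $\delta$-good, so that $p=P\circ t$ is a representation of $G$. Choose an open neighbourhood $\mathcal N$ of $p$ such that every $x\in\mathcal N$ has the following properties.
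\begin{itemize}
\item For every path $awb$, the point $x_w$ is not the midpoint of $x_a$ and $x_b$.
\item For every path $awb$ with $t(a)\ne t(b)$, the two edges of the path are not parallel.
\item Both diagonals of every $4$-cycle are longer than $1$.
\end{itemize}
Let $x\in\mathcal N$ be a representation, and let $u\ne v$ be non-adjacent. We claim that there are representations $x'$ arbitrarily close to $x$ with $x'_u\ne x'_v$. If $x$ is injective, we claim that we can also have $|x'_u-x'_v|\ne1$. These inequalities are open conditions. So we can apply the claim to each pair in turn, first to make the representation injective and then to make it faithful. This proves the lemma.

To prove the claim, pass to the $U$-core, where $U$ consists of $u$, $v$ and the vertices of the $4$-cycles. Then continue to delete vertices other than $u$ and $v$ for as long as possible, by two rules: delete a vertex of degree at most $1$, or delete two adjacent vertices of degree $2$. Let $K$ be the graph that remains.

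Every deletion can be undone, in the sense that a representation of the smaller graph sufficiently close to $x$ extends to a representation of the larger graph close to $x$. This is clear for a vertex of degree at most $1$. For a removable vertex of degree $2$, it holds because the two unit circles meet transversally.

For two adjacent vertices of degree $2$, consider the path of three edges through them. We need the map from the three edge directions to the sum of the three unit steps to be open at $x$. It is a submersion unless all three edges are parallel. In that case the first property of $\mathcal N$ shows that the steps are $1,-1,1$, up to rotation. Turning them by the angles $(\phi+s,\phi,\phi-s)$ gives the sum $e^{i\phi}(2\cos s-1)$. Turning them by $(\phi+s,\phi,\phi+s)$ gives $e^{i\phi}(2e^{is}-1)$. For small $s$ and $\phi$, these two families together cover a neighbourhood of $1$.

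It therefore suffices to prove the claim for $K$. Give each vertex of $K$ a charge equal to its degree, and let each vertex of degree $2$ other than $u$ and $v$ take $1/5$ from each neighbour. Afterwards $u$ and $v$ have nonnegative charge, and every other vertex has charge at least $12/5$. So $K$ has at least $\frac65(|K|-2)$ edges. Since $|K|\le\delta n$, property (S2) gives $|K|<24$, and then shows that each component of $K$ has at most one cycle.

\smallskip\noindent\textbf{Case 1: $u$ and $v$ lie in different components.} Translate one of the two components slightly.

\smallskip\noindent\textbf{Case 2: $u$ and $v$ lie on a common cycle.} No other vertex has degree $1$, so their component is this cycle. No two other vertices of degree $2$ are adjacent, so it is a $4$-cycle with diagonal $uv$. Then $|x_u-x_v|>1$ already.

\smallskip\noindent\textbf{Case 3: $u$ and $v$ lie in the same component, but not on a common cycle.} One of them, say $v$, lies on no cycle. The first edge $vw$ of a path from $v$ to $u$ is then a bridge, and $w\ne u$. If $x_u=x_w$, then $x$ is not injective and $x_u\ne x_v$, so there is nothing to prove. Otherwise rotate the side of the bridge containing $v$ about $x_w$. The squared distance between $u$ and $v$ is a non-constant analytic function of the angle. Hence it differs from $0$ and $1$ for all sufficiently small nonzero angles.

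\begin{thebibliography}{99}

\bibitem{ACO} D.~Achlioptas and A.~Coja-Oghlan. Algorithmic barriers from phase transitions. In \emph{Proc.\ 49th FOCS}, 2008.

\bibitem{AN} D.~Achlioptas and A.~Naor. The two possible values of the chromatic number of a random graph. \emph{Ann.\ of Math.} 162, 2005.

\bibitem{ABGMM} N.~Alon, I.~Balla, L.~Gishboliner, A.~Mond and F.~Mousset. The minrank of random graphs over arbitrary fields. arXiv:1809.01873.

\bibitem{AK} N.~Alon and A.~Kupavskii. Two notions of unit distance graphs. \emph{J.\ Combin.\ Theory Ser.\ A} 125, 2014. arXiv:1306.3916.

\bibitem{BC} V.~Bapst and A.~Coja-Oghlan. Harnessing the Bethe free energy. \emph{Random Structures Algorithms} 49, 2016.

\bibitem{BCE} V.~Bapst, A.~Coja-Oghlan and C.~Efthymiou. Planting colourings silently. \emph{Combin.\ Probab.\ Comput.} 26, 2017. arXiv:1411.0610.

\bibitem{CSW} J.~Cain, P.~Sanders and N.~Wormald. The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation. In \emph{Proc.\ 18th SODA}, 2007.

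\bibitem{Ca} N.~Calkin. Dependent sets of constant weight binary vectors. \emph{Combin.\ Probab.\ Comput.} 6, 1997.

\bibitem{Ef} B.~Efron. Student's $t$-test under symmetry conditions. \emph{J.\ Amer.\ Statist.\ Assoc.} 64, 1969.

\bibitem{EHT} P.~Erd\H os, F.~Harary and W.~T.~Tutte. On the dimension of a graph. \emph{Mathematika} 12, 1965.

\bibitem{ES} P.~Erd\H os and M.~Simonovits. On the chromatic number of geometric graphs. \emph{Ars Combin.} 9, 1980.

\bibitem{FR} D.~Fernholz and V.~Ramachandran. The $k$-orientability thresholds for $G_{n,p}$. In \emph{Proc.\ 18th SODA}, 2007.

\bibitem{KMT} S.~P.~Kasiviswanathan, C.~Moore and L.~Theran. The rigidity transition in random graphs. In \emph{Proc.\ 22nd SODA}, 2011.

\bibitem{KR} A.~A.~Kokotkin and A.~M.~Raigorodskii. On large subgraphs with small chromatic numbers contained in distance graphs. \emph{J.\ Math.\ Sci.} 214, 2016.

\bibitem{KLM} M.~Krivelevich, A.~Lew and P.~Michaeli. Rigid partitions: from high connectivity to random graphs. Preprint, 2023.

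\bibitem{MR} H.~Maehara and V.~R\"odl. On the dimension to represent a graph by a unit distance graph. \emph{Graphs Combin.} 6, 1990.

\bibitem{NR} S.~V.~Nagaeva and A.~M.~Raigorodskii. On the realization of random graphs as distance graphs in spaces of fixed dimension. \emph{Dokl.\ Math.} 79, 2009.

\bibitem{Pe} Y.~Peled. On the $d$-rigidity phase transition in random graphs. arXiv:2605.25711.

\bibitem{RBG} L.~R\'onyai, L.~Babai and M.~K.~Ganapathy. On the number of zero-patterns of a sequence of polynomials. \emph{J.\ Amer.\ Math.\ Soc.} 14, 2001.

\end{thebibliography}

\end{document}
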